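\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\hR}{\hat{\mathbf{R}}}
\newcommand{\hQ}{\hat{\mathbf{Q}}}
\newcommand{\bQ}{\bar{\mathbf{Q}}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jj}{\mathrm{j}}

\begin{document}

\title{A Short Proof of the Central Limit Theorem for\\ Distances Between Sample Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work gives a short proof of the central limit theorem of Pereira, Mestre and Gregoratti for distances between large sample covariance matrices. The theorem is obtained in full: for real or complex Gaussian data, in the oversampled and undersampled regimes, jointly for several distances, and with the explicit mean and covariance. The proof rests on one exact formula, which expresses the error of a resolvent as a Gaussian divergence plus explicit corrections. That formula yields the deterministic equivalents, the size of the fluctuations, their mean and their Gaussian law. No martingale decomposition, Poincar\'e inequality or tail estimate is needed.
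\end{abstract}

\begin{IEEEkeywords}
Central Limit Theorem, Covariance Matrix Distance, Gaussian Integration by Parts, Random Matrix Theory.
\end{IEEEkeywords}

\section{Introduction}

Wireless channels, image sets and EEG recordings are often compared through their second order statistics. In practice this means evaluating a distance between sample covariance matrices (SCMs), each built from a number of observations comparable to the dimension. Such a distance is both biased and random, and the error rate of a clustering rule depends on the joint law of all the distances that the rule compares.

Random matrix theory has been used to correct the bias of several distances \cite{Couillet}. The joint law was described by Pereira, Mestre and Gregoratti \cite[Theorem~2]{PMG} for sums of terms $\tr[f_1(\hR_1)f_2(\hR_2)]$, where $\hR_1,\hR_2$ are independent Gaussian SCMs. Their central limit theorem (CLT) is the subject of this paper.

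Two methods are commonly used for results of this kind. The martingale method of \cite{BS04} was extended in \cite{HYH} to $\tr[f(\hR)\B]$ with deterministic $\B$; see also \cite{LLW}, where weighted traces are reached by differentiating a joint limit of spectral statistics. These results concern a single SCM, whereas two SCMs produce an additional covariance term. The Gaussian method \cite{Hachem,LP} derives a differential equation for the characteristic function. It integrates by parts, separates the resulting products of traces with the Poincar\'e--Nash inequality, and solves approximate equations for their expectations. The original proof of the theorem is in the supplementary material of \cite{PMG}, which was not available to us, so our comparisons refer to these two methods.

We also integrate by parts, but we do all the algebra on the random matrices themselves and on one SCM at a time. Three observations then shorten the argument.
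\begin{itemize}
\item The centered statistic is a Gaussian divergence, plus a normalized trace, plus a negligible term. The normalized trace gives the mean, so no expectation has to be expanded to second order.
\item The vector field behind this divergence moves an $M\times M$ SCM at speed $O(1/M)$ in spectral norm. This one bound replaces both the variance inequalities and the tail estimates for extreme eigenvalues.
\item The covariance is the derivative of the statistic along the same field, and is again a normalized trace. The additional two-sample term comes from a first order equivalent for a product of two resolvents.
\end{itemize}
The only result on random matrices that we import is the Bai--Yin theorem on extreme eigenvalues. Nothing proved or stated in \cite{PMG} is used.

The individual tools are known. Our divergence formula is a form of the Stein--Haff identity \cite{Haff}, and Stein's formula is used in \cite{BG} for a short derivation of first order equivalents. Deducing normality from a divergence representation goes back at least to \cite{NOL}, and related ideas are applied to eigenvalue statistics in \cite{LLWebb,GM}. The closest argument in spirit is that of \cite{CES} for Wigner matrices, whose renormalized products are divergences in the Gaussian case. Equivalents for two resolvents of an SCM appear, in stronger or related forms, in \cite{LinPan,SD}. Our contribution is the proof assembled from these ideas.

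\section{Observation Model}

Let $\mathcal J$ be a finite set. For $j\in\mathcal J$, the $M\times N_j$ matrix $\Y_j$ holds the $j$th sample, and $\hR_j=\Y_j\Y_j^H/N_j$ is its SCM. For $i\neq j$ and fixed $L$, the distances of interest are
\begin{equation}
\hat d_M(i,j)=\frac1M\sum_{l=1}^L\tr\big[f_i^{(l)}(\hR_i)f_j^{(l)}(\hR_j)\big].
\end{equation}
The squared Euclidean, log-Euclidean and subspace distances have this form, as does the symmetrized Kullback--Leibler divergence. The hypotheses are those of \cite[Theorem~2]{PMG}.

\noindent\textbf{(As1)} $\Y_j=\R_j^{1/2}\mathbf X_j$, where all entries of all the $\mathbf X_j$ are independent standard Gaussian variables. Either they and the $\R_j$ are real ($\varsigma=1$), or they are circularly symmetric complex ($\varsigma=0$).

\noindent\textbf{(As2)} $\R_j$ is Hermitian, and its extreme eigenvalues $\gamma_j^-\le\gamma_j^+$ satisfy $\inf_M\gamma_j^->0$ and $\sup_M\gamma_j^+<\infty$.

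\noindent\textbf{(As3)} $M/N_j\to c_j\in(0,\infty)\setminus\{1\}$ as $M\to\infty$.

Write $\hQ_j(z)=(\hR_j-z\I)^{-1}$ and $\mathcal S_j=[\theta_j^-,\theta_j^+]$, where
\[
\theta_j^-=\inf_M\Big[\gamma_j^-\big(1-\sqrt{M/N_j}\big)^2\Big],\qquad
\theta_j^+=\sup_M\Big[\gamma_j^+\big(1+\sqrt{M/N_j}\big)^2\Big].
\]

\noindent\textbf{(As4)} Almost surely for large $M$,
\[
f_j^{(l)}(\hR_j)=\frac1{2\pi\jj}\oint_{C_j^{(l)}}f_j^{(l)}(z)\hQ_j(z)\,dz .
\]
Here $C_j^{(l)}$ is a clockwise simple contour that surrounds $\mathcal S_j$ and avoids $0$, and $f_j^{(l)}$ is analytic near it.

The contours may or may not surround the origin. Since the CLT only concerns limiting laws, we take the integral in (As4) as the definition of $f_j^{(l)}(\hR_j)$. For the same reason, we realize the $\mathbf X_j$ as corners of independent infinite arrays.

\section{Asymptotic Behavior of the Resolvents}

In this section we derive the divergence formula and the first order equivalents that follow from it. Whenever only one sample is involved, its index is dropped.

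\subsection{Notation and localization}

Let $\tau[\A]=N^{-1}\tr\A$ and $\Q(\omega)=(\R-\omega\I)^{-1}$, and set
\[
\Gamma(\omega,\omega')=\tau[\R^2\Q(\omega)\Q(\omega')].
\]
For nonreal $z$, define $\omega(z)$ as the solution of
\begin{equation}\label{eq:omega}
z=\omega\big(1-\tau[\R\Q(\omega)]\big)
\end{equation}
in the same open half-plane as $z$; there is exactly one \cite{SB95}. For real $z\notin\mathcal S$, take the real solution with $\Gamma(\omega,\omega)<1$. A prime always indicates evaluation at a second point $z'$. We abbreviate $\omega=\omega(z)$, $\Q=\Q(\omega)$, $\hQ=\hQ(z)$, and put
\begin{gather*}
b=\frac z\omega=1-\tau[\R\Q],\qquad \bQ=\frac{\Q}{b}=(b\R-z\I)^{-1},\qquad \Delta=\hQ-\bQ,\\
\Pm=\R\Q\Q',\qquad \kappa=\frac1{1-\Gamma(\omega,\omega')}.
\end{gather*}
The resolvent identity and $\R\Q=\I+\omega\Q$ give
\begin{gather}
\omega\Q-\omega'\Q'=\R\Q-\R\Q'=(\omega-\omega')\Pm,\label{eq:res}\\
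\omega-\omega'=\kappa(z-z'),\qquad 1/\kappa=b'-\omega\tau[\Pm],\label{eq:kappa}\\
z\hQ-z'\hQ'=(z-z')\hQ\hR\hQ'.\label{eq:reshat}
\end{gather}

Choose $\epsilon>0$ so small that the contours of sample $j$ lie in the connected open set
\[
\mathcal D_j=\mathbb C\setminus\{x\in\mathbb R:\operatorname{dist}(x,\mathcal S_j\cup\{0\})\le\epsilon\}.
\]
Let $\rho$ be the largest distance from an eigenvalue of $\hR_j$ to $\mathcal S_j\cup\{0\}$, maximized over $j$, and define
\[
\mathcal E=\{\rho\le\epsilon\},\qquad \chi=\max(1-\rho/\epsilon,0).
\]
The Bai--Yin theorem \cite{BY}, \cite[Theorem~5.11]{BSbook} states that the smallest and largest nonzero eigenvalues of $\mathbf X_j\mathbf X_j^H/N_j$ converge almost surely to $(1-\sqrt{c_j})^2$ and $(1+\sqrt{c_j})^2$. The ordered eigenvalues of $\hR_j$ lie between $\gamma_j^-$ and $\gamma_j^+$ times those of this matrix. Hence, almost surely, $\rho\to0$, $\chi\to1$, and $\mathcal E$ occurs for all large $M$.

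From now on, $O(\cdot)$ denotes a deterministic bound that holds on $\mathcal E$, uniformly in $M$ and in spectral parameters ranging over compact subsets of the $\mathcal D_j$. Matrices are measured in spectral norm. Clearly $\hR$ and $\hQ$ are $O(1)$. By the deterministic Lemma~\ref{lem:omega} in the Appendix, $\omega$, $\Q$, $b^{\pm1}$ and $\kappa$ are analytic and $O(1)$.

For scalars, $x\asymp y$ means that $x-y\to0$ almost surely. For matrices, $\F\asymp\mathbf G$ means that $\tau[\A\F]\asymp\tau[\A\mathbf G]$ for every deterministic sequence $\A=O(1)$.

\begin{remark}\label{rem:rules}
Two facts will be used freely. First, the quantities compared below are analytic and $O(1)$, hence locally equicontinuous in the spectral parameters. If $\asymp$ holds at each point of a dense set, it therefore holds uniformly on compact sets. In particular, we may assume $z\ne z'$ when proving it. Second, by Fubini's theorem, the deterministic matrices in a relation $\asymp$ for one sample may be replaced by $O(1)$ functions of the other samples.
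\end{remark}

\subsection{The divergence formula}

Let $\F=\A_1\hQ(z_1)\cdots\A_p\hQ(z_p)$, where the $\A_k=O(1)$ do not depend on $\Y$ but may depend on the other samples. Only $p=1,2$ will be needed. With the vector field $\mathbf U=\R\F\Y/N$ we associate a derivative and a Gaussian divergence,
\[
\partial_\F=\sum_{a,k}U_{ak}\frac{\partial}{\partial Y_{ak}},\qquad
\delta(\F)=\tr[\F\hR]-\sum_{a,k}\frac{\partial U_{ak}}{\partial Y_{ak}} .
\]
In the complex case these are Wirtinger derivatives. Directly from the definition,
\begin{equation}\label{eq:speed}
\partial_\F\hR=\frac1N\big(\R\F\hR+\varsigma(\R\F\hR)^T\big)=O(1/M).
\end{equation}

\begin{lemma}\label{lem:div}
Let $\F_q^-$ be the part of $\F$ that ends with its $q$th resolvent, and $\F_q^+$ the part that starts with it. Then
\begin{equation}\label{eq:div}
\delta(\F)=\tr[\F(\hR-\R)]+\sum_{q=1}^p\Big(\tr[\R\F_q^-]\,\tau[\F_q^+\hR]+\varsigma\,\tau[\R\F_q^-\hR(\F_q^+)^T]\Big).
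\end{equation}
For every function $\Phi$ of the data that is continuously differentiable near $\mathcal E$,
\begin{equation}\label{eq:ibp}
\E[\chi\,\delta(\F)\Phi]=\E[\chi\,\partial_\F\Phi]+O\big(M^{-1}\sup\nolimits_{\mathcal E}|\Phi|\big).
\end{equation}
Moreover, $\E[\chi|\delta(\F)|^2]=O(1)$ and $\delta(\F)/N\asymp0$.
\end{lemma}

\begin{IEEEproof}
Let $\mathbf y_k$ be the $k$th column of $\Y$, so that $U_{ak}=\mathbf e_a^T\R\F\mathbf y_k/N$. We have
\[
\frac{\partial\F}{\partial Y_{ak}}=-\frac1N\sum_q\F_q^-\big(\mathbf e_a\mathbf y_k^H+\varsigma\,\mathbf y_k\mathbf e_a^T\big)\F_q^+ .
\]
The product rule and summation over $a,k$ give \eqref{eq:div}.

In both the real and the complex case, the logarithmic derivative of the density of $\Y$ with respect to $Y_{ak}$ is $-(\Y^H\R^{-1})_{ka}$. Also, $\tr[\Y^H\R^{-1}\mathbf U]=\tr[\F\hR]$. Since $\chi\Phi\mathbf U$ is Lipschitz and compactly supported in $\Y$, integration by parts gives
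\[
\E[\delta(\F)\chi\Phi]=\E[\partial_\F(\chi\Phi)].
\]
By Weyl's inequality, $\chi$ is a $(1/\epsilon)$-Lipschitz function of $\hR$ in spectral norm. The operator $\partial_\F$ combines the real directional derivatives along $\mathbf U$ and, in the complex case, $\jj\mathbf U$. Each of these moves $\hR$ at speed at most $2\|\R\F\hR\|/N$. Thus $\partial_\F\chi=O(1/M)$ almost everywhere on $\mathcal E$, and it vanishes outside $\mathcal E$. This proves \eqref{eq:ibp}.

Now take $\Phi=\overline{\delta(\F)}$. By \eqref{eq:div}, $\Phi/N$ is a polynomial with bounded coefficients in normalized traces of products of $\hR$, resolvents, and $O(1)$ matrices independent of $\Y$. Hence $\Phi=O(M)$, and $\partial_\F\Phi=O(1)$ by \eqref{eq:speed}. So \eqref{eq:ibp} gives $\E[\chi|\delta(\F)|^2]=O(1)$. It follows that $\sum_M\chi|\delta(\F)/N|^2$ is almost surely finite, and the last claim holds because $\chi\to1$.
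\end{IEEEproof}

Consider the choice $\F=\bQ\A\hQ$. We have
\[
\tau[\hQ\hR]=\tau[\I+z\hQ]=1-b+z\tau[\Delta],\qquad \hQ(\hR-b\R)\bQ=-\Delta .
\]
Substitution in \eqref{eq:div} gives the exact formula on which the paper rests:
\begin{equation}\label{eq:key}
\boxed{\ \tr[\A\Delta]=-\delta(\bQ\A\hQ)+z\,\tau[\R\bQ\A\hQ]\tr\Delta+\varsigma\,\tau[\R\bQ\A\hQ\hR\hQ].\ }
\end{equation}

\subsection{Deterministic equivalents}

\begin{proposition}\label{prop:first}
Under (As1)--(As3), for $z,z'\in\mathcal D$ and deterministic $\B=O(1)$,
\begin{align}
\hQ&\asymp\bQ,\label{eq:one}\\
\hQ\hR\hQ'&\asymp\kappa\Pm,\label{eq:mid}\\
bb'\,\hQ\B\hQ'&\asymp\Q\B\Q'+\kappa\,\tau[\Pm\B]\,\Pm.\label{eq:two}
\end{align}
\end{proposition}

\begin{IEEEproof}
Dividing \eqref{eq:key} by $N$ gives $\tau[\A\Delta]\asymp z\tau[\R\bQ\A\hQ]\tau[\Delta]$. If $|z|$ exceeds a large constant, then on $\mathcal E$ both $\|\hQ\|$ and $\|\bQ\|$ are at most $2/|z|$ (see Lemma~\ref{lem:omega}), and so $|z\tau[\R\bQ\hQ]|\le1/2$. For such $z$, the choice $\A=\I$ shows that $\tau[\Delta]\asymp0$, and then $\tau[\A\Delta]\asymp0$ for every $\A$. Apply this at countably many such points with a finite accumulation point. Vitali's theorem extends the convergence to the connected set $\mathcal D$, which proves \eqref{eq:one}.

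For $z\neq z'$, relations \eqref{eq:res}--\eqref{eq:reshat} now give $\hQ\hR\hQ'\asymp(\omega\Q-\omega'\Q')/(z-z')=\kappa\Pm$.

Finally, apply \eqref{eq:div} to $\F=\bQ'\A\hQ\B\hQ'$. The first term and the term $q=2$ combine as they did in \eqref{eq:key}, so
\[
\frac{\delta(\F)}N=-\tau[\A\hQ\B\Delta']+z'\tau[\R\F]\tau[\Delta']+\tau[\R\bQ'\A\hQ]\,\tau[\B\hQ'\hR\hQ]+O(1/M).
\]
By Lemma~\ref{lem:div}, \eqref{eq:one} and \eqref{eq:mid}, this says that $bb'\tau[\A\hQ\B\Delta']\asymp\kappa\tau[\A\Pm]\tau[\Pm\B]$. Adding $bb'\hQ\B\bQ'\asymp\Q\B\Q'$ yields \eqref{eq:two}.
\end{IEEEproof}

\section{Asymptotic Fluctuations of the Distances}

Fix $R$ pairs $(i_r,j_r)$ with $i_r\ne j_r$. Different pairs may share samples. When discussing the $r$th and $s$th pairs, we write $(i,j)=(i_r,j_r)$ and $(m,n)=(i_s,j_s)$. The first pair carries the variables $z_i,z_j$, and the second carries $z_m',z_n'$. Define
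\[
\mathcal I_r[h]=\sum_{l=1}^L\frac1{(2\pi\jj)^2}\oint_{C_i^{(l)}}\oint_{C_j^{(l)}}f_i^{(l)}(z_i)f_j^{(l)}(z_j)\,h(z_i,z_j)\,dz_j\,dz_i,
\]
and let $\mathcal I_s'$ act in the same way on the primed variables. The deterministic equivalent of $\hat d_M(i,j)$ is $\bar d_M(i,j)=M^{-1}\mathcal I_r[\tr[\bQ_i\bQ_j]]$. We study the vector $\hat{\boldsymbol\zeta}_M$ with entries
\[
\hat\zeta_M(r)=M\big(\hat d_M(i,j)-\bar d_M(i,j)\big)=\mathcal I_r\big[\tr[\hQ_i\hQ_j-\bQ_i\bQ_j]\big].
\]

We now recall the mean and covariance of \cite{PMG}, in our abbreviations. For one sample and matrices $\A,\B$, let
\[
\phi=\frac{\omega\,\tau[\R\Q^2\A]}{1-\Gamma(\omega,\omega)},\qquad
\phi'=\frac{\omega'\tau[\R\Q'^2\B]}{1-\Gamma(\omega',\omega')},\qquad
\Omega=\A+\phi\I,\qquad\Omega'=\B+\phi'\I,
\]
and
\begin{align}
\mathfrak m(\A)&=\frac{\tau[\R^2\Q^3\Omega]}{1-\Gamma(\omega,\omega)},\\
\sigma^2(\A,\B)&=\kappa\,\tau[\Pm\Omega\Pm\Omega']+\kappa^2\,\tau[\Pm\R\Q\Omega]\,\tau[\Pm\R\Q'\Omega'].\label{eq:sigma}
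\end{align}
For two samples, let $\varrho_{i,j}=\kappa_i\kappa_j\tr^2[\Pm_i\Pm_j]/(N_iN_j)$. The vector $\boldsymbol{\mathfrak m}_M$ and the matrix $\Sig_M$ have entries
\begin{equation}\label{eq:meanvar}
\mathfrak m_M(r)=\varsigma\,\mathcal I_r\bigg[\frac{\mathfrak m_i(\Q_j)+\mathfrak m_j(\Q_i)}{b_ib_j}\bigg],\qquad
\Sig_M(r,s)=(1+\varsigma)\,\mathcal I_r\mathcal I_s'\bigg[\frac{\sigma^2_{i,j,m,n}}{b_ib_jb_m'b_n'}\bigg],
\end{equation}
where
\begin{align}
\sigma^2_{i,j,m,n}={}&\sigma_i^2(\Q_j,\Q_n')1_{i=m}+\sigma_i^2(\Q_j,\Q_m')1_{i=n}+\varrho_{i,j}1_{\{i,j\}=\{m,n\}}\nonumber\\
&+\sigma_j^2(\Q_i,\Q_n')1_{j=m}+\sigma_j^2(\Q_i,\Q_m')1_{j=n}.\label{eq:kernel}
\end{align}
As the statement below presupposes, $\hat{\boldsymbol\zeta}_M$, $\boldsymbol{\mathfrak m}_M$ and $\Sig_M$ are real. This is automatic when the contours are symmetric about the real axis and the functions commute with complex conjugation.

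\begin{theorem}[Pereira, Mestre and Gregoratti]\label{th:clt}
Under (As1)--(As4), if $\liminf_M\lambda_{\min}(\Sig_M)>0$, then
\[
\Sig_M^{-1/2}\big(\hat{\boldsymbol\zeta}_M-\boldsymbol{\mathfrak m}_M\big)\longrightarrow\mathcal N(\mathbf 0,\I_R)\quad\text{in law}.
\]
\end{theorem}

We first identify $\mathfrak m$ and $\sigma^2$ for a single sample, and then combine the samples.

\subsection{One sample covariance matrix}

The shift from $\A$ to $\Omega$ is exactly what cancels the leading coefficient of $\tr\Delta$ in \eqref{eq:key}. Indeed, \eqref{eq:kappa} at $z'=z$ reads $1-\Gamma(\omega,\omega)=b-\omega\tau[\R\Q^2]$. The definition of $\phi$ is therefore equivalent to
\begin{equation}\label{eq:phi}
b\phi=\omega\,\tau[\R\Q^2\Omega],\qquad\text{that is,}\qquad\phi=z\,\tau[\R\bQ\Omega\bQ].
\end{equation}
Accordingly, we set $\F(\A)=-\bQ\Omega\hQ$.

\begin{proposition}\label{prop:second}
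Let $\A,\B=O(1)$ be independent of $\Y$, with $\B=\B^T$ if $\varsigma=1$. Then
\begin{align}
\tr[\A\Delta]&=\delta(\F(\A))+\frac\varsigma b\,\mathfrak m(\A)+o(1)\big(1+|\delta(\F(\I))|\big),\label{eq:decomp}\\
\partial_{\F(\A)}\tr[\B\hQ']&=\frac{1+\varsigma}{bb'}\,\sigma^2(\A,\B)+o(1).\label{eq:cov}
\end{align}
The terms $o(1)$ tend to zero almost surely and locally uniformly in $z,z'$, and in any further spectral parameters on which $\A,\B$ depend analytically.
\end{proposition}

\begin{IEEEproof}
Apply \eqref{eq:key} to $\Omega$ and subtract $\phi\tr\Delta$ from both sides. By \eqref{eq:phi},
\[
\tr[\A\Delta]=\delta(\F(\A))+\varsigma\,\tau[\R\bQ\Omega\hQ\hR\hQ]+z\,\tau[\R\bQ\Omega\Delta]\tr\Delta .
\]
The second term on the right is $\varsigma\mathfrak m(\A)/b+o(1)$ by \eqref{eq:mid}, and the coefficient of $\tr\Delta$ is $o(1)$ by \eqref{eq:one}. Both errors are locally uniform by Remark~\ref{rem:rules}. Taking $\A=\I$, we obtain $|\tr\Delta|\le2|\delta(\F(\I))|+O(1)$, almost surely for large $M$. Inserting this bound proves \eqref{eq:decomp}.

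Next, \eqref{eq:speed} and the symmetry of $\hQ'\B\hQ'$ in the real case give
\begin{equation}\label{eq:three}
\partial_{\F(\A)}\tr[\B\hQ']=-\tr\big[\hQ'\B\hQ'\,\partial_{\F(\A)}\hR\big]=\frac{1+\varsigma}b\,\tau\big[\R\Q\Omega\,\hQ\hR\hQ'\B\hQ'\big].
\end{equation}
Assume $z\ne z'$. By \eqref{eq:reshat}, the product $\hQ\hR\hQ'\B\hQ'$ is a divided difference of $z\hQ\B\hQ'$. With $\psi=\omega\kappa\tau[\Pm\B]$, relation \eqref{eq:two} can be written as
\[
zb'\,\hQ\B\hQ'\asymp\R\Q(\B+\psi\I)\Q'-\B\Q'.
\]
At $z=z'$, the scalar $\psi$ becomes $\phi'$. Subtracting that case and using \eqref{eq:res}, we find
\[
(z-z')\,b'\,\hQ\hR\hQ'\B\hQ'\asymp(\omega-\omega')\Pm\Omega'\Q'+(\psi-\phi')\Pm .
\]
Applying \eqref{eq:kappa}, \eqref{eq:phi} and \eqref{eq:res} in turn,
\[
\frac{\psi-\phi'}\kappa=\omega\tau[\Pm\Omega']-b'\phi'=\tau[(\omega\Q-\omega'\Q')\R\Q'\Omega']=(\omega-\omega')\,\tau[\Pm\R\Q'\Omega'].
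\]
Since $\omega-\omega'=\kappa(z-z')$, we conclude that
\[
b'\,\hQ\hR\hQ'\B\hQ'\asymp\kappa\,\Pm\Omega'\Q'+\kappa^2\,\tau[\Pm\R\Q'\Omega']\,\Pm .
\]
Substitution in \eqref{eq:three} produces the two terms of \eqref{eq:sigma}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:clt}}

\emph{Step 1: the mean.} We use the asymmetric splitting
\[
\tr[\hQ_i\hQ_j-\bQ_i\bQ_j]=\tr[\hQ_j\Delta_i]+\tr[\bQ_i\Delta_j].
\]
Proposition~\ref{prop:second} applies to the first term as a function of sample $i$, with $\A=\hQ_j$. It applies to the second as a function of sample $j$, with $\A=\bQ_i$. Indicating by a subscript the sample on which $\F(\cdot)$ acts, define
\[
D_r=\mathcal I_r\big[\delta(\F_i(\hQ_j))+\delta(\F_j(\bQ_i))\big],\qquad
\partial_r=\mathcal I_r\big[\partial_{\F_i(\hQ_j)}+\partial_{\F_j(\bQ_i)}\big].
\]
By linearity, \eqref{eq:ibp} holds for the pair $(D_r,\partial_r)$. By Lemma~\ref{lem:div} and Minkowski's inequality, $\E[\chi|D_r|^2]=O(1)$. For the same reason, and because $\chi\to1$, the integrals $\oint|\delta(\F(\I))|\,|dz|$ are bounded in probability. The errors in \eqref{eq:decomp} thus vanish in probability after integration.

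The map $\A\mapsto\mathfrak m_i(\A)$ has the form $\tau_i[\mathbf C\A]$ with deterministic $\mathbf C=O(1)$. Hence \eqref{eq:one} gives $\mathfrak m_i(\hQ_j)\asymp\mathfrak m_i(\Q_j)/b_j$, and
\begin{equation}\label{eq:step1}
\hat\zeta_M(r)-\mathfrak m_M(r)-D_r\to0\quad\text{in probability}.
\end{equation}

\emph{Step 2: the covariance.} We claim that
\begin{equation}\label{eq:step2}
\partial_r\hat\zeta_M(s)=O(1),\qquad\partial_r\hat\zeta_M(s)\asymp\Sig_M(r,s).
\end{equation}
The bound follows from \eqref{eq:speed}. For the limit, we must differentiate $T=\tr[\hQ_m'\hQ_n']$. The derivative $\partial_{\F_i(\hQ_j)}T$ vanishes unless $i\in\{m,n\}$. The two possibilities are symmetric, so let $i=m$. Then $\hQ_j$ and $\hQ_n'$ are independent of sample $i$, and \eqref{eq:cov} gives
\[
\partial_{\F_i(\hQ_j)}T\asymp\frac{1+\varsigma}{b_ib_i'}\,\sigma_i^2(\hQ_j,\hQ_n').
\]
Expand $\Omega$ and $\Omega'$ in \eqref{eq:sigma}. This writes $\sigma_i^2(\A,\B)$ as $\kappa_i\tau_i[\Pm_i\A\Pm_i\B]$ plus a fixed number of products $\tau_i[\mathbf C_1\A]\tau_i[\mathbf C_2\B]$, with deterministic $\mathbf C_1,\mathbf C_2=O(1)$. In these products, \eqref{eq:one} replaces each resolvent by its equivalent. If $j\neq n$, two successive uses of \eqref{eq:one} do the same in the first term. If $j=n$, we use instead \eqref{eq:two} for sample $j$ with $\B=\Pm_i$, which adds
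\[
\frac{\kappa_i\kappa_j}{b_jb_j'}\,\tau_j[\Pm_j\Pm_i]\,\tau_i[\Pm_i\Pm_j]=\frac{\varrho_{i,j}}{b_jb_j'}.
\]
In either case,
\[
b_jb_n'\,\sigma_i^2(\hQ_j,\hQ_n')\asymp\sigma_i^2(\Q_j,\Q_n')+\varrho_{i,j}1_{j=n}.
\]
Together with the case $i=n$, this is the first line of \eqref{eq:kernel}.

The derivative $\partial_{\F_j(\bQ_i)}T$ is treated in the same way. Now the first argument of $\sigma_j^2$ is deterministic, so \eqref{eq:one} suffices, and we obtain the second line of \eqref{eq:kernel}. All these limits are uniform on the contours by Remark~\ref{rem:rules}. Applying $\mathcal I_r\mathcal I_s'$ proves \eqref{eq:step2}.

\emph{Step 3: the limit law.} The matrices $\Sig_M$ are bounded, and their limit points are positive definite. It is therefore enough to show that $\hat{\boldsymbol\zeta}_M-\boldsymbol{\mathfrak m}_M\to\mathcal N(\mathbf 0,\Sig)$ along any subsequence on which $\Sig_M\to\Sig$. Fix $\mathbf u\in\mathbb R^R$ and put
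\[
Z=\mathbf u^T(\hat{\boldsymbol\zeta}_M-\boldsymbol{\mathfrak m}_M),\qquad D=\sum_ru_rD_r,\qquad\partial=\sum_ru_r\partial_r,\qquad v=\mathbf u^T\Sig\mathbf u .
\]
The variable $\chi D$ is bounded in $L^2$, and $Z-\chi D\to0$ in probability by \eqref{eq:step1} and $\chi\to1$. So $Z$ is tight. Let $W$ be its limit in law along a further subsequence. Then $W$ is square integrable; denote its characteristic function by $\varphi$. Taking $\Phi=e^{\jj tZ}$ in \eqref{eq:ibp} gives
\[
\E[\chi De^{\jj tZ}]=\jj t\,\E[\chi(\partial Z)e^{\jj tZ}]+O(1/M).
\]
By uniform integrability, the left side tends to $\E[We^{\jj tW}]=-\jj\,d\varphi/dt$. By \eqref{eq:step2} and dominated convergence, the right side tends to $\jj tv\varphi(t)$. Hence $d\varphi/dt=-tv\varphi$, so $\varphi(t)=e^{-vt^2/2}$. Every limit point of $Z$ is thus $\mathcal N(0,v)$, and the Cram\'er--Wold theorem completes the proof.\hfill$\blacksquare$

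\subsection{Cross term of the Euclidean distance}

The statistic $\tr[\hR_1\hR_2]$ offers an independent check of the constants. Take $f_1(z)=f_2(z)=z$, with contours that surround the origin. At infinity we have $\Pm\sim\R/(zz')$, $b\to1$, $\kappa\to1$ and $\phi\to0$. Taking residues there in \eqref{eq:meanvar} gives $\mathfrak m_M=0$ and
\[
\frac{\Sigma_M}{1+\varsigma}=\Big(\frac1{N_1}+\frac1{N_2}\Big)\tr[(\R_1\R_2)^2]+\frac{\tr^2[\R_1\R_2]}{N_1N_2},
\]
where the last term comes from $\varrho_{1,2}$. On the other hand, conditioning on $\hR_2$ shows that the statistic is unbiased and has exact variance $\Sigma_M+2\varsigma\tr[(\R_1\R_2)^2]/(N_1N_2)=\Sigma_M+O(1/M)$. Closed forms for complete distances, together with simulations, can be found in \cite{PMG}.

\section{Conclusion}

The joint CLT for distances between Gaussian SCMs has been derived from the divergence formula \eqref{eq:div}. Divided by the sample size, the formula gives the equivalents for one and two resolvents. Without that normalization, it exhibits the statistic as a divergence plus its asymptotic mean, and one integration by parts identifies the limit law. Real and complex data, and both sampling regimes, are covered by the same computation.

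\appendices
\section{A Deterministic Lemma}

The facts below are standard, and the analysis of the real solutions of \eqref{eq:omega} goes back to \cite{SC95}. We include a direct proof.

\begin{lemma}\label{lem:omega}
The function $\omega(z)$ is analytic on $\mathbb C\setminus\mathcal S$, where it satisfies
\[
|\omega-z|\le\tau[\R]+\tau[\R^2]^{1/2},\qquad\|\Q\|\le1/\operatorname{dist}(z,\mathcal S).
\]
Consequently, under (As2)--(As3), $\omega$, $\Q$, $b^{\pm1}$ and $\kappa$ are analytic and locally bounded, uniformly in $M$, for $z,z'\notin\mathcal S\cup\{0\}$.
\end{lemma}

\begin{IEEEproof}
The right side of \eqref{eq:omega} is $h(\omega)=\omega+\tau[\R]-\tau[\R^2\Q(\omega)]$, with derivative $1-\Gamma(\omega,\omega)$. For nonreal $z$, taking imaginary parts gives $\operatorname{Im}z=(1-\Gamma(\omega,\bar\omega))\operatorname{Im}\omega$. Therefore $|\Gamma(\omega,\omega)|\le\Gamma(\omega,\bar\omega)<1$. The inverse function theorem shows that $\omega$ is analytic off the real axis. The Cauchy--Schwarz inequality gives $|\tau[\R^2\Q]|\le\tau[\R^2]^{1/2}$, and hence the first bound.

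To cross the real axis, let $w_\pm=\gamma^\pm(1\pm\sqrt{M/N})$. An eigenvalue $\gamma$ of $\R$ contributes $-w\gamma/(N(\gamma-w))$ to $h(w)$, and this is nondecreasing in $\gamma$ on either side of a real $w$. Replacing all the eigenvalues by $\gamma^-$, or by $\gamma^+$, shows that
\[
h(w_-)\ge\theta^-,\qquad h(w_+)\le\theta^+.
\]
Moreover, $h$ is concave on $(-\infty,\gamma^-)$, convex on $(\gamma^+,\infty)$, and $h(\pm\infty)=\pm\infty$. So every real $x\notin\mathcal S$ equals $h(w)$ at some real $w\notin[\gamma^-,\gamma^+]$ where $h$ has positive derivative. The local inverse of $h$ near $x$ preserves both half-planes. It therefore agrees with $\omega$ and continues it analytically through $x$, with the prescribed real value.

For each eigenvalue $\gamma$, the function $g(z)=1/(\gamma-\omega(z))$ maps the upper half-plane into itself, and $-zg(z)\to1$ at infinity by the first bound. By the Nevanlinna representation, $g$ is the Stieltjes transform of a probability measure. Since $g$ is analytic and real on $\mathbb R\setminus\mathcal S$, that measure is supported on $\mathcal S$. This gives the second bound.

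Finally, $b=1-\tau[\R\Q]$ and $1/b=\omega/z$. The identity $z-z'=(\omega-\omega')(1-\Gamma(\omega,\omega'))$ shows that $\kappa$ is the divided difference of $\omega$, equal to $d\omega/dz$ on the diagonal. It is therefore analytic, and locally bounded by Cauchy's estimates.
\end{IEEEproof}

\end{document}
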